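\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\ZR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZT}{\mathbb{T}}
\newcommand{\ZL}{\mathbb{L}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\Id}{{\bf 1}}

\begin{document}

\title{A short proof of Bochner-Riesz estimates in $\ZR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Bochner-Riesz conjecture in $\ZR^3$ for $\max\{p,p'\}>3.2$, which contains Wu's range $\max\{p,p'\}\geq3.25$. The tools are $L^4$ decoupling for the paraboloid and Bourgain's bush argument, and both are proved in full. The simplification comes from an induction for the adjoint operator in which only the length of a time interval changes.
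\end{abstract}
\maketitle

\section{Introduction}

This paper gives a simple proof of a theorem of Wu \cite{Wu} on Bochner-Riesz means. Write $e(s)=e^{2\pi is}$. The means of order $\la>0$ in $\ZR^n$ are given by
\begin{equation*}
T^\la f(x)=\int_{\ZR^n}(1-|\xi|^2)^\la_+\wh f(\xi)e(x\cdot\xi)\,d\xi .
\end{equation*}

\begin{conjecture}[Bochner-Riesz]\label{conj}
Let $1\leq p\leq\infty$. Then $\|T^\la f\|_p\leq C_{p,\la}\|f\|_p$ whenever
\begin{equation*}
\la>\la_{n,p}:=\max\Big\{0,\ n\Big|\frac1p-\frac12\Big|-\frac12\Big\}.
\end{equation*}
\end{conjecture}

The planar case is due to Carleson and Sj\"olin \cite{CS}. In $\ZR^3$, Lee \cite{Lee} obtained the range $\max\{p,p'\}\geq10/3$. Wu \cite{Wu} reached $3.25$ by iterating the polynomial partitioning of Guth \cite{Guth}. Guo, Oh, Wang, Wu and Zhang \cite{GOWWZ} gave a second proof, which combines a pseudo-conformal transformation with the polynomial method and decoupling. Later Wang and Wu \cite{WW} proved the restriction conjecture for $p>22/7$ using refined decoupling and Furstenberg set estimates, and Gao, Wu and Xi \cite{GWX} obtained Conjecture \ref{conj} for $\max\{p,p'\}\geq22/7$. The full conjecture in $\ZR^3$ is announced in the preprint \cite{OAI}, which we do not use.

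\vspace{3mm}

We prove the following statement. Its range is not new; our contribution is the proof.

\begin{theorem}\label{main}
Conjecture \ref{conj} holds for $n=3$ and $\max\{p,p'\}>16/5$. In particular, it holds for $n=3$ and $\max\{p,p'\}\geq3.25$.
\end{theorem}

The proof quotes only textbook facts, such as Plancherel's theorem and Marcinkiewicz interpolation. It needs no polynomial partitioning, no variable coefficient theory, and no multilinear, Kakeya or Furstenberg theorem.

The closest earlier argument is that of Wang and Wu. They combine refined decoupling, local $L^2$ orthogonality, and an incidence bound for tubes that are used at both ends. They point out in the introduction of \cite{WW} that with Bourgain's bush argument this already gives $p>16/5$ for the restriction problem. We use the same three ingredients.

For the Bochner-Riesz problem the troublesome step is the induction on scales, since the $L^p$ norm of the data is not easily recovered after passing to a smaller ball. This is handled by a backward algorithm in \cite{Wu}, and by variable coefficient operators in \cite{GOWWZ,GWX}. We instead keep one translation invariant operator throughout, and run the induction on its adjoint. The input is a bounded function on a set $X$ lying in a time slab of thickness $r\leq R$. The output is measured in $L^2$ on squares of side $Rr^{-1/2}$, and in $\ell^{p'}$ across these squares. If the slab is cut into layers, then $|X|$ is additive and the norm belonging to the thinner layers is larger. So single layers are covered by the induction hypothesis. What remains are products of wave packet coefficients of two separated layers, and these see only tubes that meet $X$ at two ends. This is a dual form of the two-ends induction of Wolff \cite{Wolff} and Tao \cite{Tao}. The splitting it uses is a physical space analogue of the broad-narrow inequality of \cite{BG}.

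The other ingredients are known, and we reprove them in the forms we need. Lemma \ref{one-step} is the $L^4$ decoupling theorem of Bourgain and Demeter \cite{BD}. Its proof is the recent variational argument of Oliveira and Ramos \cite{OR} (see also Lai and Xu \cite{LX}), which we shorten by giving up a logarithm. Proposition \ref{refined} is a version of the refined decoupling theorem of Guth, Iosevich, Ou and Wang \cite{GIOW}, found independently by Du and Zhang. Weighted formulations appear in \cite{CIW,CLPY}, and the main bound in Lemma \ref{weighted} is essentially that of Carbery, Iliopoulou and Wang \cite{CIW}. Lemma \ref{bush} is a two-ends version of Bourgain's bush estimate \cite{Bourgain}, and it contains C\'ordoba's planar argument \cite{Cordoba}.

\vspace{3mm}

We will work with a propagator in place of $T^\la$. Fix real radial functions $\Phi,a\in C_c^\infty(\ZR^2)$ such that $\Phi(\xi)=(1-|\xi|^2)^{1/2}$ for $|\xi|\leq1/2$, $a=1$ on $B(0,1/20)$, and $a$ is supported in $B(0,1/10)$. For $(x,t)\in\ZR^2\times\ZR$ put
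\begin{equation*}
Ef(x,t)=\int_{\ZR^2}e\big(x\cdot\xi+t\Phi(\xi)\big)a(\xi)\wh f(\xi)\,d\xi .
\end{equation*}

\begin{theorem}\label{smoothing}
For $16/5<p\leq\infty$, $R\geq1$ and $\e>0$,
\begin{equation*}
\|Ef\|_{L^p(\ZR^2\times[R,2R])}\leq C_{p,\e}R^{1-\frac2p+\e}\|f\|_{L^p(\ZR^2)} .
\end{equation*}
\end{theorem}

Section 2 reduces Theorem \ref{main} to Theorem \ref{smoothing}, and the latter to an estimate for the adjoint $E^*$. Section 3 sets up wave packets. Section 4 proves the decoupling estimates, and Section 5 bounds the two-ends contributions. The induction is carried out in Section 6.

\vspace{3mm}

{\bf Notations:}
\begin{enumerate}
\item[$\bullet$] $A\lesssim B$ means $A\leq CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. Constants may depend on $p,\la,\e$ and on the parameter $\eta$ of Section 2.3, but not on any scale.
\item[$\bullet$] $A\lessapprox B$ means $A\lesssim K^CB$, where $K\sim R^\eta$ is fixed in Section 2.3 and the exponent $C$ is absolute. In particular $(\log R)^{C_\eta}\lessapprox1$.
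\item[$\bullet$] Throughout, $q=16/11$ is the exponent dual to $16/5$. Note that $\frac1q-\frac12=\frac3{16}$.
\item[$\bullet$] A line in $\ZR^3$ is written as the graph $\{(\ell(t),t)\}$ of an affine map $\ell:\ZR\to\ZR^2$. We call $t$ the height of the point $(x,t)$.
\end{enumerate}

\section{Preliminaries and reductions}

Write $Ef(\cdot,t)=k_t*f$. For $R\geq1$ and $|t|\leq2R$, Plancherel's theorem and integration by parts give the first two of the bounds
\begin{equation}\label{kernel}
\|k_t\|_2\lesssim1,\qquad |k_t(x)|\lesssim|x|^{-10}\ \text{ for }|x|\geq C_1R,\qquad \|k_t\|_1\lesssim R,
\end{equation}
and the third follows by Cauchy-Schwarz.

\subsection{From the propagator to the multiplier}\hfill

We show that Theorem \ref{smoothing} implies Theorem \ref{main}. By duality we may take $p>16/5$, so that $\la_{3,p}=1-3/p$. Denote frequencies by $(\xi,\zeta)\in\ZR^2\times\ZR$. Multipliers in $C_c^\infty$ are bounded on $L^p$. By a partition of unity and a rotation, it is therefore enough to treat
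\begin{equation*}
(1-|\xi|^2-\zeta^2)_+^\la\,\beta(\xi,\zeta)=a(\xi)\,\kappa(\Phi(\xi)-\zeta)\cdot\big[(\Phi(\xi)+\zeta)^\la\exp(\Phi(\xi)-\zeta)\,\beta(\xi,\zeta)\big].
\end{equation*}
Here $\beta$ is smooth and supported within $1/20$ of $(0,0,1)$, and $\kappa(u)=u_+^\la\exp(-u)$. The bracket is in $C_c^\infty$ and can be dropped. The remaining multiplier defines the operator
\begin{equation*}
Sf(\cdot,t)=\int_\ZR\wh\kappa(s)\,k_s*f(\cdot,t-s)\,ds,\qquad \wh\kappa(s)=\Gamma(\la+1)(1+2\pi is)^{-1-\la}.
\end{equation*}
The part $|s|\leq1$ is bounded on $L^p$ by \eqref{kernel}. Let $S_R$ be the part $R\leq s\leq2R$. By H\"older's inequality in $s$, Fubini's theorem and Theorem \ref{smoothing},
\begin{equation*}
\|S_Rf\|_p\lesssim R^{-\la-\frac1p}\Big\|\,\big\|E[f(\cdot,t)]\big\|_{L^p(\ZR^2\times[R,2R])}\Big\|_{L^p(dt)}\lesssim R^{1-\frac3p-\la+\e}\|f\|_p .
\end{equation*}
Negative $s$ are treated in the same way, since $k_{-s}=\overline{k_s}$. If $\la>1-3/p$ and $\e$ is small, we can sum over dyadic $R$. \qed

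\subsection{The dual estimate}\hfill

The adjoint of $E$ is $E^*g(y)=\iint\overline{k_t(x-y)}\,g(x,t)\,dx\,dt$. The rest of the paper proves the following estimate.

\begin{theorem}\label{dual}
Let $R\geq1$, $X\subset[-R,R]^2\times[R,2R]$ and $|g|\leq\Id_X$. Then for every $\e>0$,
\begin{equation}\label{dual-est}
\|E^*g\|_q\leq C_\e R^{\frac38+\e}|X|^{\frac1q}.
\end{equation}
\end{theorem}

Let us check that this implies Theorem \ref{smoothing}. Consider functions on $\ZR^2\times[R,2R]$. By \eqref{kernel}, the part $|x|\geq C_1R$ of the kernel contributes an operator of norm $O(1)$ on $L^q$. The other part moves supports horizontally by $O(R)$. Cutting $\ZR^2$ into squares of side $2R$ and using translation invariance, we obtain \eqref{dual-est} for every $X\subset\ZR^2\times[R,2R]$. We also have $\|E^*g\|_1\lesssim R\|g\|_1$ by \eqref{kernel}. The Marcinkiewicz theorem for restricted types now gives $\|E^*g\|_{p'}\lesssim R^{1-2/p+\e}\|g\|_{p'}$ for $1\leq p'<q$. This is the dual of Theorem \ref{smoothing}. \qed

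\subsection{Parameters and local $L^2$ norms}\hfill

Fix $0<\eta<1/100$. By \eqref{kernel} we may assume that $R$ is large in terms of $\eta$. Let $K$ be the least power of $4$ with $K\geq R^\eta$, and fix an integer $N\geq10+100/\eta$. Since $\eta$ is arbitrary, it suffices to prove $\|E^*g\|_q\lessapprox R^{3/8}|X|^{1/q}$.

For $L>0$, let $U$ run over the squares of the grid $L\ZZ^2$, and define
\begin{equation*}
\|h\|_{(L)}=L^{\frac38}\Big(\sum_U\|h\|_{L^2(U)}^q\Big)^{\frac1q}.
\end{equation*}
Since $K^{1/2}$ is an integer, H\"older's inequality gives
\begin{equation}\label{monotone}
\|h\|_q\leq\|h\|_{(L)}\leq\|h\|_{(K^{1/2}L)} .
\end{equation}

\section{Wave packet decomposition}

In Sections 3--5 we fix an interval $I=[t_0,t_0+r]\subset[R,2R]$ with $K^3\leq r\leq R$, and put
\begin{equation*}
W=r^{1/2},\qquad L=R/W,\qquad \Omega=[-R,R]^2\times I .
\end{equation*}
Note that $W\leq L$ and $R\leq L^2$. A wave packet will have width $W$ during $I$, and width $L$ at time $0$.

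Choose a real $\psi\in C_c^\infty((-1,1)^2)$ with $\sum_{j\in\ZZ^2}\psi(\xi-j)^2=1$. For $T=(j,k)\in\ZZ^2\times\ZZ^2$ let $\xi_T=j/W$, $x_T=Wk/2$, and
\begin{equation*}
\wh{f_T}(\xi)=\tfrac W2\,\psi(W\xi-j)\,e\big(-x_T\cdot\xi-t_0\Phi(\xi)\big),\qquad \ell_T(t)=x_T-(t-t_0)\nabla\Phi(\xi_T).
\end{equation*}
The functions $\frac W2e(-x_T\cdot\xi)$, $k\in\ZZ^2$, form an orthonormal basis on any grid-parallel square of side $2/W$. Hence for $h\in L^2(\ZR^2)$ and $b\in\ell^2$,
\begin{equation}\label{frame}
h=\sum_T\langle h,f_T\rangle f_T,\qquad \sum_T|\langle h,f_T\rangle|^2=\|h\|_2^2,\qquad \Big\|\sum_Tb_Tf_T\Big\|_2\leq\|b\|_{\ell^2}.
\end{equation}

We say that $T$ \emph{starts in} the square $U$ if $\ell_T(0)\in U$. For a sequence $c=(c(T))_T$, let $c_U$ be its restriction to the $T$ that start in $U$, and define the norm
\begin{equation*}
\|c\|_*=L^{\frac38}\Big(\sum_U\|c_U\|_{\ell^2}^q\Big)^{\frac1q}.
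\end{equation*}
Clearly $\|c\|_*\leq L^{3/8}\|c\|_{\ell^1}$. If $c_U\neq0$ for at most $M$ squares $U$, then H\"older's inequality gives
\begin{equation}\label{holder}
\|c\|_*\leq(L^2M)^{\frac3{16}}\|c\|_{\ell^2}.
\end{equation}

\begin{lemma}\label{equivalence}
If $h\in L^2(\ZR^2)$ and $c(T)=\langle h,f_T\rangle$, then $\|h\|_{(L)}\sim\|c\|_*$.
\end{lemma}

\begin{proof}
Let $F=\sum b_Tf_T$, where each $T$ starts in a square $U$ with center $y_U$. Then $e(y_U\cdot\xi)\wh F(\xi)=\sum_j\alpha_j(\xi)P_j(\xi)$, with
\begin{align*}
\alpha_j(\xi)&=\psi(W\xi-j)\,e\big(t_0\,\xi\cdot\nabla\Phi(j/W)-t_0\Phi(\xi)\big),\\
P_j(\xi)&=\tfrac W2\sum_{k}b_{(j,k)}\,e\big((y_U-\ell_{(j,k)}(0))\cdot\xi\big).
\end{align*}
On the support of $\alpha_j$, its phase has gradient $O(L)$ and higher derivatives $O(R)=O(L^2)$. So $|\nabla^m\alpha_j|\lesssim L^m$ for $m\leq4$. The exponentials in $P_j$ are orthogonal on a square of side $2/W$ and have frequencies $O(L)$. So $\nabla^mP_j$ has $L^2$ norm $\lesssim L^m(\sum_k|b_{(j,k)}|^2)^{1/2}$ on the support of $\alpha_j$. These supports have bounded overlap, and Plancherel's theorem gives
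\begin{equation*}
\big\|(1+|y-y_U|/L)^4F(y)\big\|_{L^2(dy)}\lesssim\|b\|_{\ell^2}.
\end{equation*}
Thus for any square $U'$, the map $b\mapsto F\Id_{U'}$ and its adjoint have norm at most $C\omega_{UU'}$, where $\omega_{UU'}=(1+|y_U-y_{U'}|/L)^{-4}$. By \eqref{frame},
\begin{equation*}
\|h\|_{L^2(U')}\lesssim\sum_U\omega_{UU'}\|c_U\|_{\ell^2},\qquad \|c_U\|_{\ell^2}\lesssim\sum_{U'}\omega_{UU'}\|h\|_{L^2(U')}.
\end{equation*}
Young's inequality on $\ZZ^2$ finishes the proof.
\end{proof}

The wave packets are the functions $\vp_T=Ef_T$. Let $\ZT$ be the set of $T$ with $\vp_T\neq0$. For $T\in\ZT$ we have $|\xi_T|\leq1/5$. For $g$ supported in $\Omega$ we write
\begin{equation*}
c_g(T)=\langle E^*g,f_T\rangle=\int g\,\overline{\vp_T},
\end{equation*}
which vanishes unless $T\in\ZT$. Substituting $\xi=\xi_T+u/W$ in the integral defining $\vp_T$ and integrating by parts $N$ times, we find
\begin{equation}\label{decay}
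|\vp_T(x,t)|\lesssim W^{-1}\Big(1+\frac{|t-t_0|}r\Big)^N\Big(1+\frac{|x-\ell_T(t)|}W\Big)^{-N}.
\end{equation}
In particular, on $\ZR^2\times I$ we have $|\vp_T|\lesssim W^{-1}w_T$, where
\begin{equation*}
w_T(x,t)=\Big(1+\frac{|x-\ell_T(t)|}W+\frac{|t-t_0|}r\Big)^{-N}.
\end{equation*}

From now on a \emph{cube} means a cube of side $W$ in the tiling of $\ZR^3$ with centers in $W\ZZ^3$. A point $(x,t)$ is \emph{near} a line $\ell$ if $|x-\ell(t)|\leq KW$. A cube is \emph{near} $T$ if its center is near $\ell_T$.

If a cube $Q$ is not near $T$, then $|x-\ell_T(t)|/W\gtrsim K+|x_T|/R$ on $Q\cap\Omega$. By the choice of $N$,
\begin{equation}\label{tail}
|\vp_T|+w_T\lesssim\e_T:=R^{-100}\Big(1+\frac{|x_T|}R\Big)^{-10}\ \text{ on }Q\cap\Omega,\qquad\text{and}\quad\sum_{T\in\ZT}\e_T^{1/2}\lesssim R^{-48}.
\end{equation}
On the other hand, if some cube meeting $\Omega$ is near $T$, then $|\ell_T(0)|\lesssim R$. All such $T$ therefore start in a fixed collection of $O(W^2)$ squares.

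\section{Decoupling}

\subsection{One-step decoupling}\hfill

The proof of the next lemma is taken from \cite{OR}, except that we estimate the error term by its absolute value.

\begin{lemma}\label{one-step}
Let $H$ be a symmetric $2\times2$ matrix with eigenvalues in $[1,2]$. For $n\in\{0,\dots,K-1\}^2$, let $g_n$ be a Schwartz function on $\ZR^3$ with Fourier support in
\begin{equation*}
\big\{(\xi,\zeta):|\xi-n|\leq C_0,\ |\zeta+\tfrac12H\xi\cdot\xi|\leq C_0\big\}.
\end{equation*}
Then, with a constant depending only on $C_0$,
\begin{equation*}
\Big\|\sum_ng_n\Big\|_4^4\lesssim(\log K)^2\Big(\sum_n\|g_n\|_4^2\Big)^2 .
\end{equation*}
\end{lemma}

\begin{proof}
By the triangle inequality, we may assume that the set $\Lambda$ of $n$ with $g_n\neq0$ lies in one residue class modulo an integer larger than $4C_0$. In this proof, lengths, angles, projections and the Laplacian refer to the inner product $\langle u,v\rangle=Hu\cdot v$.

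Suppose $\int g_{n_1}\overline{g_{n_2}}g_{n_3}\overline{g_{n_4}}\neq0$. Then there are frequencies $(\xi_i,\zeta_i)$ in the four supports with $\xi_1+\xi_3=\xi_2+\xi_4$ and $\zeta_1+\zeta_3=\zeta_2+\zeta_4$. These relations force $n_1+n_3=n_2+n_4$ and $\langle\xi_2-\xi_1,\xi_4-\xi_1\rangle=O(1)$. Hence
\begin{equation}\label{rectangle}
(n_1,n_2,n_3,n_4)=(n,\,n+u,\,n+u+v,\,n+v),\qquad|\langle u,v\rangle|\lesssim1+|u|+|v| .
\end{equation}

For a probability vector $\mu$ on $\Lambda$, put
\begin{equation*}
h_n=\frac{\sqrt{\mu_n}\,g_n}{\|g_n\|_4},\qquad\ce(\mu)=\Big\|\sum_nh_n\Big\|_4^4,\qquad\ch(\mu)=-\sum_n\mu_n\log\mu_n,
\end{equation*}
with $\mu_n=h_n=0$ for $n\notin\Lambda$. We need to show $\ce\lesssim(\log K)^2$. Let $A$ be a large multiple of $\log K$, and let $\mu$ maximize $\ce-A\ch$. We will show that $\mu$ is a point mass. The maximum then equals $1$, and so $\ce\leq1+A\ch\lesssim(\log K)^2$ everywhere.

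Let $y_n=n-\sum_m\mu_mm$ and $V=\sum_n\mu_n|y_n|^2$. For small $\omega\in\ZR^2$, the numbers $\mu_n(1+\langle\omega,y_n\rangle)$ form a probability vector. Let $\Delta$ denote the Laplacian in $\omega$ at $\omega=0$ along this family. Then $\Delta\ch=-V$. If $n_1+n_3=n_2+n_4$, then
\begin{equation*}
\Delta\prod_{i=1}^4(1+\langle\omega,y_{n_i}\rangle)^{\frac12}=\frac14\Big|\sum_iy_{n_i}\Big|^2-\frac12\sum_i|y_{n_i}|^2=\langle y_{n_1},y_{n_3}\rangle+\langle y_{n_2},y_{n_4}\rangle .
\end{equation*}
Exchanging $(n_1,n_3)$ with $(n_2,n_4)$ conjugates the fourfold integral. Therefore
\begin{equation}\label{laplacian}
\Delta\ce=2\operatorname{Re}\sum_{n,u,v}\langle y_n,y_{n+u+v}\rangle J(n,u,v),\qquad J(n,u,v)=\int h_n\overline{h_{n+u}}h_{n+u+v}\overline{h_{n+v}} .
\end{equation}

Let $\Pi_u$ be the orthogonal projection onto $u^\perp$, with $\Pi_0=0$. Write the identity as $\Pi_u+\Pi_v+Z_{u,v}$, and apply this to $y_{n+u+v}$ in \eqref{laplacian}. Since $\Pi_uy_{n+u+v}=\Pi_uy_{n+v}$, the contribution of $\Pi_u$ is
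\begin{equation*}
2\sum_u\int\Big|\sum_nh_n\overline{h_{n+u}}\,\Pi_uy_n\Big|^2\geq0 .
\end{equation*}
The same holds for $\Pi_v$, because $J$ is symmetric in $u$ and $v$.

It remains to bound the contribution of $Z_{u,v}$, and by symmetry we may restrict to $|v|\leq|u|$. We have $\|Z_{u,v}\|=|\cos\angle(u,v)|$ if $v\neq0$, and $\|Z_{u,0}\|\leq1$. So if $J\neq0$, then \eqref{rectangle} shows that $\|Z_{u,v}\|\lesssim(1+|v|)^{-1}$, and that $v$ lies within $O(1)$ of a line determined by $u$. For fixed $u$, the sum of $(1+|v|)^{-1}$ over such $v$ with $|v|\lesssim K$ is $O(\log K)$. Moreover, $\|h_nh_m\|_2^2\leq\mu_n\mu_m$ gives
\begin{equation*}
|y_n||y_{n+u+v}||J(n,u,v)|\leq|y_n|^2\mu_n\mu_{n+u}+|y_{n+u+v}|^2\mu_{n+v}\mu_{n+u+v}.
\end{equation*}
The sum of the right side over $n$ does not depend on $v$, and its sum over $n$ and $u$ is $2V$. We conclude that $\Delta\ce\geq-CV\log K$. At the maximum,
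\begin{equation*}
0\geq\Delta(\ce-A\ch)\geq(A-C\log K)V .
\end{equation*}
Taking $A=2C\log K$ gives $V=0$, so $\mu$ is a point mass.
\end{proof}

\subsection{Iterated decoupling}\hfill

Dividing by a square function lets us iterate Lemma \ref{one-step} with Cauchy-Schwarz alone.

\begin{proposition}\label{refined}
For any finitely supported nonzero sequence $(b_T)_{T\in\ZT}$,
\begin{equation*}
\int_{\ZR^2\times I}\frac{|\sum_Tb_T\vp_T|^4}{\sum_T|b_T|^2w_T}\lessapprox\sum_T|b_T|^2 .
\end{equation*}
\end{proposition}

\begin{proof}
Choose a Schwartz function $\gamma$ with $|\gamma|\geq1$ on $[0,1]$ and with $\wh\gamma$ supported in $[-1,1]$. For $\tau\subset\ZZ^2$ put
\begin{equation*}
G_\tau=\gamma\Big(\frac{t-t_0}r\Big)\sum_{T=(j,k):\,j\in\tau}b_T\vp_T,\qquad m_\tau=\sum_{T=(j,k):\,j\in\tau}|b_T|^2w_T .
\end{equation*}
We ignore any $\tau$ with $m_\tau=0$. The Fourier support of $G_{\{j\}}$ lies in the set where $|\xi-j/W|\leq2/W$ and $|\zeta-\Phi(\xi)|\leq W^{-2}$. For $i\geq0$, tile $\ZZ^2$ by the standard blocks $\tau$ of $K^i\times K^i$ points, and let
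\begin{equation*}
D_i=\sum_\tau\int_{\ZR^3}\frac{|G_\tau|^4}{m_\tau},\qquad\rho_i=\frac{K^i}W .
\end{equation*}
By \eqref{decay}, Cauchy-Schwarz and $\sum_kw_{(j,k)}\lesssim1$, we have $|G_{\{j\}}|^2\lesssim W^{-2}m_{\{j\}}$. Since $\int w_T\lesssim W^4$, this gives $D_0\lesssim\sum|b_T|^2$. H\"older's inequality gives $D_1\leq K^6D_0$. We claim that
\begin{equation}\label{step}
D_{i+1}\lesssim(\log K)^2D_i\qquad\text{if }i\geq1\text{ and }\rho_i\leq K^{-3}.
\end{equation}
This suffices. Indeed, let $i$ be the first index with $\rho_i>K^{-3}$. Then $i\leq1/\eta$, so $D_i\lessapprox D_0$. Only $O(K^6)$ blocks occur at this level, so by H\"older's inequality the integral in the proposition is $\lessapprox D_i$.

To prove \eqref{step}, write $\rho=\rho_i$ and fix a block $\tau$ of level $i+1$. Let $\tau_n$, $n\in\{0,\dots,K-1\}^2$, be its blocks of level $i$, and let $W\xi_\tau$ be its lowest corner. Consider the linear map
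\begin{equation*}
\Theta(x,t)=\big(\rho K^{-1}(x+t\nabla\Phi(\xi_\tau)),\ \rho^2t\big).
\end{equation*}
For $j\in\tau$ we have $|j/W-\xi_\tau|\lesssim K\rho$, and $1/W\leq\rho/K$ because $i\geq1$. Hence $|x+t\nabla\Phi(j/W)|/W+|t|/r\lesssim|\Theta(x,t)|$. It follows that each $w_T$ occurring in $m_\tau$, and thus each of the weights $m=m_\tau$ and $m=m_{\tau_n}$, satisfies
\begin{equation}\label{tempered}
m(z)\lesssim\big(1+|\Theta(z-z')|\big)^Nm(z'),\qquad z,z'\in\ZR^3 .
\end{equation}

Tile $\ZR^3$ by the preimages $P$ of unit cubes under $\Theta$, and let $z_P$ be the center of $P$. Let $\chi_P(z)=\chi(\Theta(z-z_P))$, where $\chi$ is Schwartz, $|\chi|\geq1$ on $[-1,1]^3$, and $\wh\chi$ is supported in the unit ball. The frequencies $(\xi',\zeta')$ of $\chi_P$ satisfy $|\xi'|\leq\rho/K$ and $|\zeta'-\xi'\cdot\nabla\Phi(\xi_\tau)|\leq\rho^2$. So those of $\chi_PG_{\tau_n}$ satisfy
\begin{equation*}
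|\xi-\xi_\tau-\rho n|\lesssim\rho,\qquad|\zeta-\Phi(\xi)|\lesssim\rho^2 .
\end{equation*}
Here $\Phi$ may be replaced by its quadratic Taylor polynomial at $\xi_\tau$, since the error is $O(K^3\rho^3)=O(\rho^2)$. After an affine change of the frequency variables, Lemma \ref{one-step} applies with $H=-\nabla^2\Phi(\xi_\tau)$ and an absolute $C_0$. Using \eqref{tempered}, then the lemma, and then Cauchy-Schwarz with $m_\tau=\sum_nm_{\tau_n}$, we get
\begin{equation*}
\int_P\frac{|G_\tau|^4}{m_\tau}\lesssim\frac{(\log K)^2}{m_\tau(z_P)}\Big(\sum_n\|\chi_PG_{\tau_n}\|_4^2\Big)^2\leq(\log K)^2\sum_n\frac{\|\chi_PG_{\tau_n}\|_4^4}{m_{\tau_n}(z_P)} .
\end{equation*}
By \eqref{tempered} again, $\sum_P|\chi_P(z)|^4/m_{\tau_n}(z_P)\lesssim1/m_{\tau_n}(z)$. Summing over $P$ and $\tau$ gives \eqref{step}.
\end{proof}

\subsection{A bound for wave packet coefficients}

\begin{lemma}\label{weighted}
Let $X\subset\Omega$ satisfy $|X\cap Q|\leq\si W^3$ for every cube $Q$. Let $n\geq1$, and suppose that each $T\in\ZT'\subset\ZT$ is near at most $n$ of the cubes meeting $X$. If $|g|\leq\Id_X$, then
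\begin{equation*}
\sum_{T\in\ZT'}|c_g(T)|^2\lessapprox\si^{\frac38}n^{\frac58}W^{\frac{11}8}|X| .
\end{equation*}
\end{lemma}

\begin{proof}
Let $F=\sum_{T\in\ZT'}b_T\vp_T$ be a finite sum with $\|b\|_{\ell^2}=1$. We estimate $\int_X|F|^2$ in two ways.

Fix a cube $Q$ meeting $X$. By \eqref{tail}, the $T$ that are not near $Q$ contribute $O(R^{-48})$ to $F$ on $Q\cap X$. For the others, we use Plancherel's theorem on each time slice together with \eqref{frame}. This gives
\begin{equation*}
\int_{Q\cap X}|F|^2\lesssim W\sum_{T\text{ near }Q}|b_T|^2+R^{-96}|Q\cap X| .
\end{equation*}
Summing over $Q$, we get $\int_X|F|^2\lesssim nW$.

Next, \eqref{tail} and $|X|\lesssim\si R^3$ give $\int_Xw_T\lesssim\si nW^3$ for $T\in\ZT'$. By Cauchy-Schwarz and Proposition \ref{refined},
\begin{equation*}
\int_X|F|^2\lessapprox\Big(\int_X\sum_T|b_T|^2w_T\Big)^{\frac12}\lesssim(\si nW^3)^{\frac12}.
\end{equation*}

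Taking a geometric mean of the two bounds with weights $\frac14$ and $\frac34$ gives $\int_X|F|^2\lessapprox\si^{3/8}n^{5/8}W^{11/8}$. Since $|\sum_T\overline{b_T}c_g(T)|^2=|\int g\overline F|^2\leq|X|\int_X|F|^2$, the lemma follows by duality.
\end{proof}

\section{Two-ends contributions}

In this section we assume $r\geq K^4$. We begin with the incidence estimate.

\begin{lemma}\label{bush}
Let $Y_1,Y_2\subset W\ZZ^3$ be finite sets of points with heights in $[R/2,3R]$. Assume that the heights of any point of $Y_1$ and any point of $Y_2$ differ by at least $r/(2K)$ and at most $2r$. Let $\ZL$ be a family of $M$ lines whose points $\ell(0)$ lie in distinct squares $U$ and satisfy $|\ell(0)|\lesssim R$. If each line of $\ZL$ is near at least $n_i\geq1$ points of $Y_i$ for $i=1,2$, where $n_1,n_2$ are integers, then
\begin{equation*}
M(n_1n_2)^{\frac56}\lessapprox W^{\frac43}(\#Y_1\,\#Y_2)^{\frac12}.
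\end{equation*}
\end{lemma}

\begin{proof}
For each $\ell\in\ZL$, select exactly $n_i$ points of $Y_i$ near $\ell$. We write $z\prec\ell$ if $z$ is selected for $\ell$, and let $\deg z$ be the number of such $\ell$. Let $J$ be the number of quadruples $(z_1,z_2,\ell,\ell')$ with
\begin{equation*}
z_1\in Y_1,\qquad z_2\in Y_2,\qquad z_1\prec\ell',\qquad z_2\prec\ell',\qquad z_2\prec\ell .
\end{equation*}
By Cauchy-Schwarz,
\begin{equation}\label{lower}
J=n_1\sum_{z_2\in Y_2}(\deg z_2)^2\geq\frac{n_1(Mn_2)^2}{\#Y_2}.
\end{equation}

For the upper bound, fix $z_1=(x,s)$ and project from $z_1$ onto the plane of height $0$. Let $t$ be one of the $O(W)$ heights that occur in $Y_2$. The line through $z_1$ and $(\ell(t),t)$ meets height $0$ at the point $L\,\pi(\ell,t)$, where
\begin{equation*}
\pi(\ell,t)=y_\ell+u_tv_\ell,\qquad y_\ell=\frac{\ell(0)}L,\qquad v_\ell=\frac{x-\ell(s)}W,\qquad u_t=\frac rR\cdot\frac t{t-s}.
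\end{equation*}
The points $y_\ell$ lie in distinct unit squares in a ball of radius $O(W)$; in particular $M\lesssim W^2$. We have $|u_t|\leq6K$. Also $|u_t-u_{t'}|=\frac rR\cdot\frac{s|t-t'|}{|t-s||t'-s|}$, so the numbers $u_t$ are $1/(8W)$-separated.

Suppose $(z_1,z_2,\ell,\ell')$ is counted in $J$ and $z_2$ has height $t$. Then $\ell'$ is within $2KW$ of the line through $z_1$ and $(\ell(t),t)$, both at height $s$ and at height $t$. Extrapolating to height $0$, we get $|\pi(\ell,t)-y_{\ell'}|\leq CK^2$. Let $\nu(\ell')$ be the number of pairs $(\ell,t)$ satisfying this inequality. Each pair $(\ell,t)$ leaves $O(K^2)$ choices for $z_2$. So the number of quadruples containing our $z_1$ is
\begin{equation}\label{per-bush}
\lessapprox\sum_{\ell':\,z_1\prec\ell'}\nu(\ell')\leq(\deg z_1)^{\frac12}\Big(\sum_{\ell'\in\ZL}\nu(\ell')^2\Big)^{\frac12}.
\end{equation}

We claim that $\sum\nu(\ell')^2\lessapprox W^4$. Since the $y_{\ell'}$ lie in distinct unit squares, it suffices to show that there are $\lessapprox W^4$ solutions $(\ell_1,t_1,\ell_2,t_2)$ of
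\begin{equation}\label{collinear}
|y_{\ell_1}+u_{t_1}v_{\ell_1}-y_{\ell_2}-u_{t_2}v_{\ell_2}|\leq2CK^2 .
\end{equation}
By symmetry we may assume $|v_{\ell_2}|\leq|v_{\ell_1}|$. Fix $\ell_1$ and put $\rho=\min\{W,1+|v_{\ell_1}|\}$. Then $|y_{\ell_2}-y_{\ell_1}|\lessapprox\rho$. Let $d\lesssim W$ be the distance from $y_{\ell_2}$ to the line through $y_{\ell_1}$ in the direction $v_{\ell_1}$ (any direction if $v_{\ell_1}=0$). We count the remaining choices in order.
\begin{enumerate}
\item For each integer $k\geq0$, there are $\lessapprox\rho$ lines $\ell_2$ with $k\leq d<k+1$.
\item Given $\ell_2$, there are $\lessapprox W/(1+d)$ heights $t_2$. This is trivial if $d\leq4CK^2$. Otherwise, take the component of \eqref{collinear} normal to the line above. It shows that the normal component of $v_{\ell_2}$ has size $\gtrsim d/K$, and hence that $u_{t_2}$ lies in an interval of length $\lessapprox1/d$.
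\item Given $\ell_2$ and $t_2$, there are $\lessapprox W/\rho$ heights $t_1$. This is trivial if $|v_{\ell_1}|\leq1$. Otherwise $u_{t_1}$ lies in an interval of length $\lessapprox1/|v_{\ell_1}|$.
\end{enumerate}
Thus each $\ell_1$ gives $\lessapprox W^2\sum_{0\leq k\lesssim W}(1+k)^{-1}\lessapprox W^2$ solutions. Since $M\lesssim W^2$, the claim follows.

Now sum \eqref{per-bush} over $z_1$. By Cauchy-Schwarz and $\sum_{z_1}\deg z_1=Mn_1$, we get $J\lessapprox W^2(Mn_1\#Y_1)^{1/2}$. Together with \eqref{lower}, this gives
\begin{equation*}
M^{\frac32}n_1^{\frac12}n_2^2\lessapprox W^2(\#Y_1)^{\frac12}\,\#Y_2 .
\end{equation*}
Multiply this by the same inequality with the indices exchanged, and take cube roots.
\end{proof}

Combining Lemmas \ref{weighted} and \ref{bush} gives the main estimate.

\begin{proposition}\label{two-ends}
Let $X_1,X_2\subset\Omega$ lie over two time intervals at distance at least $r/K$ from each other, and let $|g_i|\leq\Id_{X_i}$. Then
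\begin{equation*}
\big\||c_{g_1}c_{g_2}|^{\frac12}\big\|_*\lessapprox R^{\frac38}\big(|X_1||X_2|\big)^{\frac1{2q}}.
\end{equation*}
\end{proposition}

\begin{proof}
For dyadic $\si$, let $X_{i,\si}$ be the part of $X_i$ in the cubes $Q$ with $\si/2<|X_i\cap Q|/W^3\leq\si$. This set is empty unless $\si\leq2|X_i|$, and its measure is $\lesssim\min\{|X_i|,\si R^3\}$. Hence
\begin{equation*}
\sum_\si|X_{i,\si}|^{\frac1{2q}}\lesssim(\log R)|X_i|^{\frac1{2q}}.
\end{equation*}
By the subadditivity of the square root, we may therefore assume $X_i=X_{i,\si_i}$ for $i=1,2$. Let $Y_i$ be the set of centers of the cubes meeting $X_i$, so that $|X_i|\sim\si_iW^3\#Y_i$. Since $W\leq r/K^2$, the sets $Y_1,Y_2$ satisfy the height conditions of Lemma \ref{bush}.

If $\ell_T$ is near no point of $Y_1$, or near no point of $Y_2$, then \eqref{tail} gives $|c_{g_1}(T)c_{g_2}(T)|\lesssim\e_T|X_1||X_2|$. These $T$ contribute at most
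\begin{equation*}
CL^{\frac38}R^{-48}\big(|X_1||X_2|\big)^{\frac12}\lesssim\big(|X_1||X_2|\big)^{\frac1{2q}}.
\end{equation*}

Sort the other $T$ into $O((\log R)^2)$ classes according to the dyadic numbers $n_1,n_2\geq1$ for which $\ell_T$ is near at least $n_i$, and fewer than $2n_i$, points of $Y_i$. Fix one class $\ZT'$, and let $M$ be the number of squares in which its members start. Choosing one line $\ell_T$ for each of these squares, we see that $M$ obeys the bound of Lemma \ref{bush}. By Lemma \ref{weighted} and $\si_i\sim|X_i|/(W^3\#Y_i)$,
\begin{equation*}
\sum_{T\in\ZT'}|c_{g_i}(T)|^2\lessapprox W^{\frac14}n_i^{\frac58}(\#Y_i)^{-\frac38}|X_i|^{\frac2q}.
\end{equation*}
Therefore, by \eqref{holder}, Cauchy-Schwarz and Lemma \ref{bush},
\begin{align*}
\big\||c_{g_1}c_{g_2}|^{\frac12}\Id_{\ZT'}\big\|_*^2&\leq(L^2M)^{\frac38}\,\|c_{g_1}\|_{\ell^2(\ZT')}\|c_{g_2}\|_{\ell^2(\ZT')}\\
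&\lessapprox L^{\frac34}W^{\frac14}\bigg(\frac{M(n_1n_2)^{5/6}}{(\#Y_1\,\#Y_2)^{1/2}}\bigg)^{\frac38}\big(|X_1||X_2|\big)^{\frac1q}\\
&\lessapprox(LW)^{\frac34}\big(|X_1||X_2|\big)^{\frac1q}.
\end{align*}
Since $LW=R$, summing over the classes finishes the proof.
\end{proof}

\section{Putting the layers together}

For $K^3\leq r\leq R$, let $A(r)$ be the least constant such that
\begin{equation*}
\|E^*g\|_{(Rr^{-1/2})}\leq A(r)\,R^{\frac38}|X|^{\frac1q}
\end{equation*}
for all intervals $I\subset[R,2R]$ of length $r$, all $X\subset[-R,R]^2\times I$, and all $|g|\leq\Id_X$. Note that $R$ and $E$ stay fixed as $r$ varies. Given $I$, we use the wave packets of Section 3. By Lemma \ref{equivalence}, the left side is comparable to $\|c_g\|_*$.

\subsection{Thin slabs}\hfill

We first show that
\begin{equation}\label{base}
A(r)\lessapprox1\qquad\text{for }K^3\leq r<K^4 .
\end{equation}
By \eqref{tail}, the $T$ that are near no cube meeting $X$ contribute $\lesssim L^{3/8}R^{-48}|X|\lesssim|X|^{1/q}$ to $\|c_g\|_*$. The others start in $O(W^2)$ squares, so by \eqref{holder} and \eqref{frame} they contribute $\lesssim R^{3/8}\|E^*g\|_2$. Finally, \eqref{kernel} gives $\|E^*g\|_2\lesssim\|g\|_1$, and Plancherel's theorem gives $\|E^*g\|_2\lesssim r^{1/2}\|g\|_2$. Hence
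\begin{equation*}
\|E^*g\|_2\lesssim K^2\min\{|X|,|X|^{\frac12}\}\leq K^2|X|^{\frac1q},
\end{equation*}
which proves \eqref{base}.

\subsection{The inductive step}\hfill

Next we show that, with an absolute exponent $C$,
\begin{equation}\label{recursion}
A(r)\lesssim A(r/K)+K^C\qquad\text{for }K^4\leq r\leq R .
\end{equation}
Cut $I$ into $K$ consecutive intervals of length $r/K$, and split $X=\bigcup X_k$ and $g=\sum g_k$ accordingly. Write $c_k=c_{g_k}$. For each $T$, comparing every $|c_k(T)|$ with the largest one gives
\begin{equation}\label{split}
|c_g(T)|\leq3\max_k|c_k(T)|+\sum_{|k-k'|\geq2}|c_k(T)c_{k'}(T)|^{\frac12}.
\end{equation}
By Proposition \ref{two-ends}, the second term has norm $\|\cdot\|_*$ at most $\lessapprox R^{3/8}|X|^{1/q}$.

For the first term, we use $\max_k|c_k|^2\leq\sum_k|c_k|^2$ and $q/2\leq1$, then Lemma \ref{equivalence} and \eqref{monotone}:
\begin{equation*}
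\big\|\max_k|c_k|\big\|_*^q\leq\sum_k\|c_k\|_*^q\lesssim\sum_k\|E^*g_k\|_{(L)}^q\leq\sum_k\|E^*g_k\|_{(K^{1/2}L)}^q .
\end{equation*}
The length $K^{1/2}L=R(r/K)^{-1/2}$ is the one that appears in the definition of $A(r/K)$. So the last sum is at most
\begin{equation*}
A(r/K)^qR^{\frac{3q}8}\sum_k|X_k|=A(r/K)^qR^{\frac{3q}8}|X| .
\end{equation*}
This proves \eqref{recursion}.

\subsection{Concluding the proof of Theorem \ref{dual}}\hfill

Start at $r=R$ and apply \eqref{recursion} until $r<K^4$. This takes at most $1/\eta$ steps, so \eqref{base} gives $A(R)\lessapprox1$. By \eqref{monotone},
\begin{equation*}
\|E^*g\|_q\leq C_\eta R^{\frac38+C\eta}|X|^{\frac1q},
\end{equation*}
where $C$ is absolute. Choosing $\eta$ small in terms of $\e$ proves Theorem \ref{dual}. By Section 2, Theorems \ref{smoothing} and \ref{main} follow. \qed

\end{document}
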